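\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\az}{\mathrm{az}}

\begin{document}
\title{Singularities from Smooth Data for a Micro-Macro Model
of Polymeric Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional Smoluchowski--Navier--Stokes system is globally
well posed when the polymers exert only an elastic stress. We show
that the viscous stress of rigid rods, however small, can destroy
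the regularity of $C^\infty$ solutions. A fluid at rest, driven by
compactly supported external fields of class $C^k$ with $k$
arbitrary, develops an unbounded velocity gradient and a point
defect in the orientation of the rods in finite time. For
non-Brownian rods and $C^k$ data, a body force alone is enough.
\end{abstract}

\section{Introduction}

In a micro-macro description of a polymer solution, the
Navier--Stokes equations for the solvent are coupled to a kinetic
equation for the configurations of the polymers. The flow carries
and turns the polymers, and they act back through an extra stress
\cite{BCAH,DE}. In two space dimensions the central question is
whether this feedback can destroy the global regularity enjoyed by
the Navier--Stokes equations.

For rigid rods the standard system is the Doi model. Let
$m=(\cos\phi,\sin\phi)$ be the direction of a rod,
$m^\perp=\partial_\phi m$, and let $\psi(t,x,\phi)\ge0$ be the
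density of rods. The equations are
\begin{equation}\label{doi}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u+\nabla p
 =\nu\Delta u+\dv(\tau+\tau^v)+f,\qquad \dv u=0,
 \qquad x\in\mathbb R^2,\\[2mm]
\partial_t\psi+u\cdot\nabla\psi+\partial_\phi\Big[
 \big(m^\perp\cdot(m\cdot\nabla)u
 +\partial_\phi(K*\psi+h)\big)\psi\Big]=\kappa\,\partial_\phi^2\psi .
\end{array}\right.
\end{equation}
Here $\nu>0$, $\kappa\ge0$, and $K$ is a smooth interaction kernel
on the circle. The given fields are a body force $f(t,x)$ and an
orienting potential $h(t,x,\phi)$. The elastic and viscous stresses
are
\begin{equation}\label{stress}
\begin{aligned}
\tau&=\int\Gamma_1(\phi)\psi(\phi)\,d\phi
 +\iint\Gamma_2(\phi,\phi')\psi(\phi)\psi(\phi')\,d\phi\,d\phi',\\
\tau^v&=\eta\int\big(m\cdot(m\cdot\nabla)u\big)\,m\otimes m\,\psi\,d\phi .
\end{aligned}
\end{equation}
The matrices $\Gamma_1,\Gamma_2$ are smooth and frame indifferent:
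adding $\chi$ to the angles conjugates them by the rotation through
$\chi$. The term $\tau^v$ comes from the inextensibility of the rods.

For $\eta=0$, Constantin and Masmoudi \cite{CMa} proved global
well-posedness for large data; see also \cite{CFTZ}. The
co-rotational FENE model was treated in \cite{LZZ,Ma}, and Lei and
Wang \cite{LW} gave short proofs of both results. All these
arguments begin with an a priori $L^\infty$ bound on the stress.
The viscous stress has the size of $\nabla u$, so this bound is
lost when $\eta>0$. In that case Lions and Masmoudi \cite{LM}
constructed global weak solutions. For a related rod model, Zhang
and Zhang \cite{ZZ} obtained local strong solutions, which are
global for small Reynolds and Deborah numbers. La \cite{La} proved
global regularity in two dimensions when a diffusion
$\Delta_x\psi$ is added. The well-posedness theory of \cite{DEGH}
also needs such a term, although it is usually absent in
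applications. We show that without it smooth solutions break down.

Throughout, $c\in C_c^\infty(\mathbb R^2)$ is a nonnegative
concentration, equal to a constant $c_*>0$ on the unit disc.

\begin{thm}\label{T1}
There is a universal constant $c_0>0$ with the following property.
Let $\nu,\eta>0$, $\kappa\ge0$ and $\eta c_*\le c_0\nu$, and let
$K,\Gamma_1,\Gamma_2$ be as above. For every $T>0$ and every
$k\in\mathbb N$ there are fields $f,h$, compactly supported in $x$
and of class $C^k$ on the closed interval $0\le t\le T$, and a
$C^\infty$ solution of \eqref{doi} on $0\le t<T$ with
$$u|_{t=0}=0,\qquad \psi|_{t=0}=c(x)/2\pi,$$
such that:
\begin{enumerate}
\item[(i)] $u$ is bounded and supported in the unit disc, and
$C^{-1}c\le\psi\le Cc$;
\item[(ii)] $(T-t)^2|(\nabla u+\nabla u^T)(t,0)|$ has a finite
positive limit as $t\to T$;
\item[(iii)] for $x\ne0$ the limit $\psi(T,x,\phi)$ exists, and
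$$\psi(T,x,\phi)=c_*F_\infty(\phi-\arg x)+o(1)\qquad(x\to0),$$
where $F_\infty$ is a smooth nonconstant function.
\end{enumerate}
\end{thm}

The smallness condition only asks that the suspension be dilute, so
every $\eta>0$ is covered. By (iii), $\psi$ becomes discontinuous at
the origin. It therefore leaves the spaces
$W^{1,r}(\mathbb R^2;H^{-s}(S^1))$, $r>2$, in which \cite{CMa,LW}
prove global existence for $\eta=0$.

Without Brownian motion the potential $h$ is not needed.

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, suppose that $\kappa=0$
and $K=0$. For every $T>0$ and $k\ge1$ there are a body force
$f\in C^k([0,T]\times\mathbb R^2)$ with compact support and a
solution of \eqref{doi} with $h=0$ that satisfies (i)--(iii). It has
$u|_{t=0}=0$, and $u\in C^\infty$, $\psi\in C^k$ for $0\le t<T$.
\end{thm}

The fields in these theorems have any prescribed finite regularity
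at time $T$. We do not obtain $C^\infty$ fields there, nor an
unforced singularity. The argument does not apply to the
non-co-rotational FENE model, whose weak solutions were constructed
in \cite{Ma2}.

The mechanism is as follows. Rods aligned with the circles
$|x|=\mathrm{const}$ form an anisotropic medium, which amplifies an
imposed strain by a negative power of $|x|$. Suppose they are aligned
outside a core of radius $r$. A rapidly rotating strain then causes a
slow differential rotation of the fluid. This aligns the rods at the
edge of the core, so the core shrinks and the amplification grows. To
keep the process going, the strain imposed at distance one need only
be a positive power of $r$. We make $r$ a very high power of $T-t$,
so that the driving force is $C^k$.

We end by naming the ideas borrowed from earlier work. Singular
gradients in radially anisotropic media go back to Meyers \cite{Me}.
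The mean motion produced by a wave is the classical Stokes drift
\cite{AM}. The distribution \eqref{Fw} of sheared rods is well known
\cite{DA}. The reduction to a one-dimensional model by means of a
small parameter is in the spirit of Elgindi \cite{El}. The strategy
of improving an approximate singular solution until its residual is a
regular force appears in the work of C\'ordoba and
Mart\'inez-Zoroa \cite{CMZ}, of Alp\"oge, Buckmaster and Coiculescu
\cite{ABC}, and of OpenAI \cite{OAI}; see also \cite{LR}. The last
construction also combines a self-similar profile with oscillations.
No theorem from these papers is used below.

Section 2 constructs the profile and solves the associated linear
problems. Theorem \ref{T1} is proved in Section 3 and Theorem
\ref{T2} in Section 4.

\section{Definitions and Useful Lemmas}

Identify $\mathbb R^2$ with $\mathbb C$ and write
$$y=|y|e^{i\theta},\quad \rho=|y|^2,\quad q=\rho\partial_\rho,\quad
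\partial=\tfrac12(\partial_1-i\partial_2),\quad
\bar\partial=\tfrac12(\partial_1+i\partial_2).$$
Scalar functions of $(y,\varphi)$ are taken even in $y$ and
$\pi$-periodic in the angle $\varphi$. Vector fields are taken odd.
For a divergence-free field $V=2i\bar\partial\Phi$ put
$$\cL_VF=V\cdot\nabla F+\partial_\varphi
 \big[\Im(\partial V+e^{-2i\varphi}\bar\partial V)F\big].$$
This is the transport operator in \eqref{doi}. It is the Lie
derivative of a density along the lift of $V$ to directions, so
$[\cL_V,\cL_Z]=\cL_{[V,Z]}$, where $[V,Z]=V\cdot\nabla Z-Z\cdot\nabla V$.

Set $\nu_*=2\nu+\eta c_*/4$ and $\epsilon=\eta c_*/(4\nu_*)$. Define
$$\Lambda[F]=\int e^{4i\varphi}F\,d\varphi,\quad
\cM_1(F)V=2\epsilon\,\partial\big(\Lambda[F]\,\overline{\bar\partial V}\big),
\quad \cM(F)V=2\partial\bar\partial V+\cM_1(F)V.$$
If $\psi=c_*F$ and $\int F\,d\varphi=1$, then
$\nu\Delta V+\dv\tau^v=\nu_*\cM(F)V$ up to a gradient. The hypothesis
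of Theorem \ref{T1} says that $\epsilon$ is small.

Let $\cJ$ be the generator of rotations. It is
$\partial_\theta+\partial_\varphi$ on functions and $[iy,\cdot]$ on
vector fields. We say that $X$ has \emph{mode} $l$ if $\cJ X=ilX$;
only even modes occur. Write $\langle X\rangle$ for the average over
rotations. We call $X$ \emph{invariant} if $X=\langle X\rangle$ and
\emph{oscillating} if $\langle X\rangle=0$. An invariant vector field
is the sum of a radial field, which is a gradient, and an azimuthal
field, denoted by $[\,\cdot\,]_\az$.

Let $V$ be oscillating, $Z=\cJ^{-1}V$, and let $F$ be invariant. Since
$(\cL_V\cL_Z+\cL_Z\cL_V)F=\cJ\cL_Z^2F$ has zero average,
\begin{equation}\label{drift}
\langle\cL_V\cL_ZF\rangle=\tfrac12\cL_{\langle[V,Z]\rangle}F .
\end{equation}
For $W=i\Omega(\rho)y$ and invariant $F$ one finds
$$\cL_WF=2(q\Omega)\,\cC F,\qquad
\cC F:=\partial_\varphi\big(\cos^2(\varphi-\theta)F\big).$$
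Shearing the uniform distribution gives
\begin{equation}\label{Fw}
F_w=e^{2w\cC}\frac1{2\pi}
=\frac{1}{2\pi\big[\cos^2(\varphi-\theta)
 +(\sin(\varphi-\theta)+2w\cos(\varphi-\theta))^2\big]} .
\end{equation}
Thus $\cL_WF_w=(q\Omega)\partial_wF_w$. The moments of $F_w$ are
$\int e^{2il\varphi}F_w\,d\varphi=\beta^le^{2il\theta}$ for $l\ge0$,
where $\beta=-iw/(1+iw)$. We put
$$a=\beta^2,\qquad A(w)=\Re a=\frac{w^2(w^2-1)}{(1+w^2)^2},\qquad
B(w)=-\Re(a+\beta)=\frac{2w^2}{(1+w^2)^2}.$$
If $w$ is a smooth function of $\rho$ with $w(0)=0$, then $w\cC$ has
smooth coefficients, and $F_w$ is smooth at $y=0$.

The flow caused by a rotating strain is described by the following
linear system for complex functions $G,N,I_1,I_2$ of $\rho$:
\begin{equation}\label{stokes}
\begin{gathered}
qG=-\epsilon N,\qquad qN=N-H,\qquad qI_l=-lI_l+\bar aH\quad(l=1,2),\\
(1-\epsilon\Re a)H=a(G-2\epsilon N)+\epsilon(I_1-3I_2).
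\end{gathered}
\end{equation}
We write $n=N/G$ and $j_l=I_l/G$.

\begin{lem}\label{L1}
Let $w(\rho)$ be smooth with $w(0)=0$, and let $G,N,I_1,I_2$ be a
smooth solution of \eqref{stokes} with $G\ne0$. Put
$$V=2i\bar\partial(Gy^2+\bar G\bar y^2),\qquad Z=\cJ^{-1}V .$$
Then $\cM(F_w)V$ is a gradient. Suppose that the smooth field
$V^\circ=i\Omega_1(\rho)y$ satisfies
\begin{equation}\label{torque}
\big[\cM(F_w)V^\circ+\langle\cM_1(\cL_ZF_w)V\rangle\big]_\az=0,
\end{equation}
and write $V^\circ+\frac12\langle[V,Z]\rangle=i\Omega y$. Then
\begin{equation}\label{shear}
q\Omega=-16\epsilon|G|^2\big(B(w)+3\Re n+\epsilon\mathcal E\big).
\end{equation}
Here $\mathcal E$ is a real polynomial in the real and imaginary
parts of $n,j_1,j_2$. Its coefficients are real analytic in
$|\beta|\le1$, $|\epsilon|\le\frac12$, and it vanishes when
$\beta=n=j_1=j_2=0$.
\end{lem}

\begin{proof}
Let $P=(q+1)(q+2)$ and $Q=q(q-1)$. Then
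$\bar\partial V=2i(e^{4i\theta}QG+P\bar G)$ and
$\Lambda[F_w]=ae^{4i\theta}$. The curl of $\cM(F_w)V$ vanishes if and
only if
$$2PQG=\epsilon P(aPG)+\epsilon Q(\bar aQG).$$
By \eqref{stokes},
$$QG=\epsilon H,\quad PG=2G-4\epsilon N+\epsilon H,\quad
2H=aPG+\epsilon(\bar aH+2I_1-6I_2).$$
Moreover $P(\bar aH+2I_1-6I_2)=Q(\bar aH)$. Applying $P$ to the third
identity proves the first claim.

The stream function of $[V,Z]$ is the Poisson bracket of those of $V$
and $Z$. Its average is $4\partial_\rho(\rho^2|G|^2)$. Hence
$\Omega=\Omega_1+\Omega_2$, where
$$\Omega_2=4P|G|^2
=8|G|^2+8\epsilon\Re\big(\bar G(H-4N)\big)+8\epsilon^2|N|^2 .$$
Integrating by parts in $\varphi$, we get
$$\begin{aligned}
\Lambda[\cL_ZF_w]&=Z\cdot\nabla(ae^{4i\theta})-4ae^{4i\theta}\partial Z
 -2\beta e^{2i\theta}\bar\partial Z
 +2\beta^3e^{6i\theta}\overline{\bar\partial Z}\\
&=Y_+e^{6i\theta}+Y_-e^{2i\theta},
\end{aligned}$$
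with
$$\begin{aligned}
Y_+&=-4a(q^2+q-1)G-2G\,qa-2\beta QG-2\beta^3PG,\\
Y_-&=4a(q^2+q-1)\bar G-2\bar G\,qa+2\beta P\bar G+2\beta^3Q\bar G .
\end{aligned}$$
For a radial function $S$ one has
$2\partial(Se^{2i\theta})=2y\rho^{-1}(q+1)S$. So \eqref{torque} and
regularity at the origin give
$$(1-\epsilon\Re a)\,q\Omega_1=2\epsilon\Re(Y_+Q\bar G+Y_-PG).$$
Now eliminate the derivatives of $G,N,I_l,H$ by \eqref{stokes}. The
terms that contain $qa$ in $(1-\epsilon\Re a)q\Omega_2$ are
$$8\epsilon\Re\big(\bar G(G-2\epsilon N)\,qa\big)
 +8\epsilon^2\Re(\bar GH)\Re qa .$$
Those in $(1-\epsilon\Re a)q\Omega_1$ are their exact negatives. The
remaining terms of $q\Omega_1$ and $q\Omega_2$ are, respectively,
$$16\epsilon|G|^2\Re(\beta-a)+O(\epsilon^2),\qquad
16\epsilon|G|^2\Re(2a-3n)+O(\epsilon^2).$$
The errors are Hermitian forms in $(G,N,I_1,I_2)$ with coefficients
rational in $\epsilon,\beta,\bar\beta$. The only denominators are
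powers of $1-\epsilon\Re a$. Adding gives \eqref{shear}.
\end{proof}

The self-similar profile solves \eqref{stokes} together with
\begin{equation}\label{wind}
2qw+q\Omega=0,
\end{equation}
where $q\Omega$ is given by \eqref{shear}.

\begin{lem}\label{L2}
For every sufficiently small $\epsilon>0$, the system \eqref{stokes},
\eqref{wind} has a smooth solution on $[0,\infty)$ with $w(0)=0$ and
$G$ nowhere zero. There are $w_\infty>1$ and $\alpha\in(0,1)$ such
that, for $\rho\ge1$ and $l\ge0$,
$$|q^l(w-w_\infty,G,N,I_1,I_2)|\le C_l\rho^{-\alpha}.$$
Moreover $\alpha\le\epsilon A(w_\infty)/2$, and $\alpha/\epsilon$ does
not depend on $\epsilon$.
\end{lem}

\begin{proof}
With $\lambda=8\epsilon|G|^2$ the system becomes
\begin{equation}\label{ode}
\begin{aligned}
qw&=\lambda\big(B+3\Re n+O(\epsilon)\big),&\quad qn&=n-a+O(\epsilon),\\
qj_l&=-lj_l+|a|^2+O(\epsilon),& q\lambda&=-2\epsilon\lambda\Re n .
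\end{aligned}
\end{equation}
The errors are uniform for all $w$ and bounded $n,j_l$. We recover
$G$ from $qG=-\epsilon nG$. The system is analytic, and it has an
equilibrium at $w=n=j_l=0$, $\lambda=\lambda_0$. The linearization
there has the semisimple double eigenvalue $1$. Its other eigenvalues
are $-1$, $-2$, or $O(\epsilon)$. By the method of majorants, for
each $b\in\mathbb R$ there is a convergent power series solution with
$n=(1+ib)\rho+O(\rho^2)$. It depends continuously on
$(\lambda_0,b,\epsilon)$.

We shall choose $(\lambda_0,b)$ so that $n$ never leaves the rectangle
$$\mathcal R=\{0\le\Re n\le2,\ |\Im n|\le2\}.$$
While $n\in\mathcal R$ we have $\lambda\le\lambda_0$ and $|j_l|\le2$,
so the solution continues.

First let $\epsilon=0$ and $0<\lambda_0\le25$. Then
$$n=\rho\Big(1+ib-\int_0^\rho a\,\frac{d\rho'}{\rho'^2}\Big),$$
the pair $(w,\Re n)$ does not depend on $b$, and $|w|\le C\rho$ for
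$\rho\le5$. We record four facts.

(1) Recall that $A\le0$ on $[-1,1]$, and that $|w|\ge1$ forces
$\rho\ge1/C$. Hence there is $w_1>1$ such that $\Re n/\rho>1/2$ and
$w/\rho>0$ for as long as $\rho\le5$ and $w\le w_1$.

(2) If $\lambda_0=\lambda_-$ is small enough, then $w<1$ for
$\rho\le5$.

(3) Since $|a|\le w^2$, there is $b_0$ such that $\pm\Im n/\rho>1$
for $\rho\le5$ when $b=\pm b_0$.

(4) If $\lambda_0=25$, then $\Re n$ becomes negative before it
reaches $2$. Indeed, while $\Re n\ge0$ the function $w$ increases,
and $v=25\Re n$ satisfies
$$\frac{dv}{dw}=\frac{\Re n-A}{B+3\Re n},\qquad
\frac AB=\frac{w^2-1}2 .$$
The right side is at most $1/2$, so $v\le w/2$. For $1\le w\le3$ this
gives $3\Re n\le9/50\le B$, and hence
$dv/dw\le\frac13-\frac14(w^2-1)$. If $\Re n$ stayed nonnegative, $w$
would reach $3$, and then $v\le\frac12+\frac23-\frac53<0$.

Let $D=[\lambda_-,25]\times[-b_0,b_0]$. By compactness, (1)--(4) hold
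on $D$ for all small $\epsilon>0$. By (1), an orbit either leaves
$\mathcal R$ through the right, top or bottom side, or reaches
$w=w_1$ before $\rho=5$. In the second case $w\ge w_1$ persists while
$n\in\mathcal R$, because $B(w_1)>0$. Then $A(w)\ge A_0:=A(w_1)>0$.
Since $|a|\le1$, it follows from \eqref{ode} that whenever $n$ meets
$\partial\mathcal R$ it crosses outward transversally.

Suppose that every orbit leaves $\mathcal R$. The exit point then
defines a continuous map $D\to\partial\mathcal R$. Identify $D$ with
$\mathcal R$ affinely, with $\lambda_0=25$ as the left side and
$b=b_0$ as the top. By (1)--(4), no point of a side is mapped to the
opposite side. Composing with the reflection through the centre of
$\mathcal R$ gives a map without fixed points, which contradicts
Brouwer's theorem.

So some orbit stays in $\mathcal R$. Since $n$ is bounded along it,
$$n=\rho\int_\rho^\infty(a+O(\epsilon))\frac{d\rho'}{\rho'^2},$$
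and $\Re n\ge A_0/2$ for $\rho\ge5$. With $\alpha=\epsilon A_0/2$ we
get $|G|\le C\rho^{-\alpha}$ and $|qw|\le C\rho^{-2\alpha}$. Thus
$w\to w_\infty\ge w_1$. The bounds on derivatives follow from the
equations.
\end{proof}

From now on $\epsilon$ and this profile are fixed, and $F_0=F_w$. A
smooth function $X(y,\varphi)$ has \emph{growth} $<d$ if there is
$d'<d$ such that
$$|\nabla_y^l\partial_\varphi^{l'}X|\le C_{l,l'}(1+|y|)^{d'-l}
\qquad\text{for all }l,l'.$$
We introduce a time variable $\sigma$ and put
$$r=e^{-\sigma},\qquad \cD=\partial_\sigma+y\cdot\nabla .$$

We use the following standard consequence of the roughness of
exponential dichotomies \cite{Co}.

\smallskip\noindent
(D) \emph{Suppose that $M(\rho)\to M_\infty$ as $\rho\to\infty$, that
no eigenvalue of $M_\infty$ has real part $d$, and that $g=O(\rho^d)$.
The solutions of $q\mathbf x=M\mathbf x+g$ that are $O(\rho^d)$ form a
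nonempty affine space. Its codimension is the number of eigenvalues
with real part greater than $d$. If $M$ depends holomorphically on a
parameter, with locally uniform convergence, then locally so do the
conditions defining this space.}
\smallskip

Dots will denote linearization at the profile.

\begin{lem}\label{L3}
Let $d>\mu_0>0$, and let $g(\rho)$ be smooth and real, with $g(0)=0$
and growth $<d$. For each integer $j\ge0$, the linearization of
\eqref{stokes}, together with
$$\cD\dot w+(q\Omega)^{\displaystyle\cdot}=r^{\mu_0}\sigma^jg,$$
has a solution equal to $r^{\mu_0}$ times a polynomial in $\sigma$,
with coefficients smooth in $\rho\ge0$. Here $\dot w$ vanishes at
$\rho=0$ and has growth $<d$, while $\dot G,\dot N,\dot I_l$ have
growth $<d-\alpha$.
\end{lem}

\begin{proof}
First replace $\partial_\sigma$ by $-\mu$, with $\mu$ complex, and the
right side by $g$. The vector
$$\mathbf x=\big(\dot w,(1+\rho)^{\alpha/2}
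 (\dot G,\dot N,\dot I_1,\dot I_2)\big)$$
has nine real components, which we complexify. It solves
$q\mathbf x=M(\rho,\mu)\mathbf x+(g/2,0)$.

Since $a'(0)=0$, the matrix $M(0,\mu)$ is block triangular. The block
coming from \eqref{stokes} has eigenvalues $0,1,-1,-2$. Prescribe
$\mathbf x(0)=0$ and $\partial_\rho\dot N(0)=v$, where $v$ has two
components. The Taylor coefficients are then determined recursively,
and they are rational in $\mu$. Beyond a high enough order, the
remainder is found by Volterra iteration from $\rho=0$. This gives
smooth solutions that are affine in $v$ and meromorphic in $\mu$.

As $\rho\to\infty$, Lemma \ref{L2} shows that $M$ tends to a block
diagonal matrix. Its eigenvalues are $\mu/2$, and the following
numbers and their conjugates, each shifted by $\alpha/2$:
$$1+O(\epsilon),\quad -\epsilon a(w_\infty)+O(\epsilon^2),\quad
-1+O(\epsilon),\quad -2+O(\epsilon).$$
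After the shift, only the first of these four has nonnegative real
part. Choose $d_1\in(\mu_0,d)$ so that $g$ has growth $<d_1$ and
$d_1/2$ differs from that real part. Let $\Re\mu<d_1$. By (D), the
requirement $\mathbf x=O(\rho^{d_1/2})$ is either automatic or a
$2\times2$ linear system for $v$.

We claim that this system is nonsingular for large negative $\mu$.
Otherwise there is a nonzero real solution with $g=0$ and
$\mathbf x(0)=0$. By (D) it is $O(\rho^{1/4})$ at infinity, so the
norm $\|X\|=\sup\rho^{-1/2}|X|$ of each unknown is finite. Integrate
the equation for $\dot N$ from infinity and the others from zero. This
gives
$$\|\dot N\|\le2\|\dot H\|,\qquad \|\dot G\|\le2\epsilon\|\dot N\|,\qquad
\|\dot I_l\|\le\|\dot H\|+C\|\dot w\| .$$
The formula for $H$ then gives
$\|\dot H\|\le\frac12\|\dot H\|+C\|\dot w\|$. So all the norms are at
most $C\|\dot w\|$. But the equation for $\dot w$ gives
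$\|\dot w\|\le C|\mu|^{-1}\|\dot w\|$, a contradiction.

The half-plane $\Re\mu<d_1$ is connected, so the system is singular
only on a discrete set. Hence near $\mu_0$ there is a meromorphic
family of solutions $\mathbf x(\mu)=O(\rho^{d_1/2})$. The required
solution is the real part of
$$\operatorname*{Res}_{\mu=\mu_0}\
\frac{(-1)^jj!}{(\mu-\mu_0)^{j+1}}\,e^{-\mu\sigma}\mathbf x(\mu).$$
Its derivatives are bounded by differentiating the system.
\end{proof}

We now define the classes in which corrections will be sought. Fix an
integer $L\ge k+4$, and put
$$\gamma=\frac{\alpha}{20L},\qquad \delta=r^\gamma,\qquad
d_\mu=(1+2\gamma)\mu-\alpha .$$
For $0\le\mu\le2L+3$ we have $-1<d_\mu\le\mu-\alpha/2$. Let
$\zeta(y)$ be a radial cutoff that vanishes near $0$ and equals $1$
for $|y|\ge1$. In what follows $\mu$ is called the \emph{order} and
the integer $s$ the \emph{degree}.

\begin{itemize}
\item $\cO_s^\mu$ consists of finite sums of terms
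$r^\mu\sigma^jX(y,\varphi)$, where $X$ has finitely many modes and
growth $<d_\mu+s$.
\item A \emph{slow term} is an expression
$$\zeta(y)\,r^\mu|y|^{\mu-j\gamma+s}\log^l(r|y|)\,X(y/|y|,\varphi),$$
where $j,l\ge0$ are integers and $X$ is smooth and invariant. For
$|y|\ge1$ it equals $r^{-s}\delta^j$ times a function of
$(ry,\varphi)$.
\item $\cA_s^\mu$ is spanned by $\cO_s^\mu$ and all slow terms.
$\cB_s^\mu$ is spanned by $\cO_s^\mu$ and the slow terms with $j\ge1$.
\end{itemize}

The following rules are read off from the definitions. Orders and
degrees add under multiplication. A product lies in $\cO$, or in
$\cB$, if one factor does. The gradient lowers the degree by one.
Oscillating elements of $\cA$ lie in $\cO$. Finally,
\begin{equation}\label{rules}
\begin{gathered}
\delta\cA_s^\mu\subset\cB_s^{\mu+\gamma},\qquad
\delta\cO_s^\mu\subset\cO_s^{\mu+\gamma},\qquad
\cD\cA_0^\mu\subset\cB_0^\mu,\qquad \cD\cO_s^\mu\subset\cO_s^\mu,\\
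r^2\delta^{-l}\cO_1^\mu\subset\cO_{-1}^{\mu+2-l\gamma}\quad(0\le l\le3),
\qquad
r^2\delta^{-1}(\cD-1+\gamma)\cB_1^\mu\subset\cB_{-1}^{\mu+2-\gamma}.
\end{gathered}
\end{equation}
The second line uses $(1+2\gamma)(2-3\gamma)\ge2$. It also uses that
$\cD-1+\gamma$ annihilates a slow term of degree $1$ with $j=1$
wherever $\zeta=1$. By Lemma \ref{L2}, $F_0\in\cA_0^0$.

Let $W_0=i\Omega y$ be the field of Lemma \ref{L1} for our profile.

\begin{lem}\label{L4}
Let $0\le\mu\le L$.
\begin{enumerate}
\item[(a)] For oscillating $g\in\cO^\mu_{-1}$ there are oscillating
$V\in\cO_1^\mu$ and $\Pi\in\cO_0^\mu$ with
$\cM(F_0)V-\nabla\Pi=g$ and $\dv V=0$.
\item[(b)] For invariant azimuthal $g\in\cB_{-1}^\mu$ there is an
invariant azimuthal $V\in\cB_1^\mu$ with $[\cM(F_0)V]_\az=g$. If
$g\in\cO^\mu_{-1}$, then $V\in\cO^\mu_1$.
\item[(c)] For invariant $g\in\cB_0^\mu$, each of the equations
$\cD F=g$ and $(\cD+\cL_{W_0})F=g$ has an invariant solution
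$F\in\cA_0^\mu$. If $\int g\,d\varphi=0$, we may take
$\int F\,d\varphi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We treat each power of $\sigma$ and each pair of modes $\pm l$
separately. The curl of the equation is a fourth order ODE in
$\log|y|$ for the stream function. Its leading coefficient is a
multiple of $1-\epsilon\Re a\ge\frac12$, and its coefficients converge
at infinity. By (D) it has a solution for $|y|\ge1$ with the required
growth. The pressure is recovered from $\partial_\theta\Pi$, since
$l\ne0$.

After subtracting a cutoff of this solution, we may assume that $g$
has compact support. Because $\epsilon|\Lambda[F_0]|<1$, the
Lax--Milgram lemma gives a smooth solution with modes $\pm l$ and
$\nabla V\in L^2$. Interior estimates on dyadic annuli give
$|\nabla^jV|\le C_j|y|^{-j}$ for $j\ge1$. As $l$ is even, $V$ has zero
mean on circles and is therefore bounded. This is enough, because
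$d_\mu>-1$.

(b) For $V=i\omega(\rho)y$,
$$[\cM(F_0)V]_\az=2iy\rho^{-1}(q+1)\big[(1-\epsilon\Re a)\,q\omega\big],$$
and $(1-\epsilon\Re a)^{-1}\in\cA_0^0$. For each exponent $e$, both
$q+1$ and $q$ map the span of the functions $|y|^e\log^l(r|y|)$ onto
itself. This handles slow terms, up to compactly supported errors. On
$\cO$ we invert $q+1$ by integrating from zero. We invert $q$ by
integrating from zero if $d_\mu>0$, and from infinity otherwise.

(c) By \eqref{wind}, on invariant functions
$(\cD+\cL_{W_0})e^{2w\cC}=e^{2w\cC}\cD$. The operators
$e^{\pm2w\cC}$ preserve the classes and the integral in $\varphi$. So
it suffices to solve $\cD F=g$. We may subtract from $F$ its mean in
$\varphi$ when that of $g$ vanishes.

On a slow term with $j\ge1$, $\cD$ acts as multiplication by
$-j\gamma$, up to a compactly supported error. Next let
$g\in\cO_0^\mu$. On polynomials in $y$ that are homogeneous of degree
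$l$, the operator to invert is $\partial_\sigma+l-\mu$. It is onto
polynomials in $\sigma$. After subtracting cutoff polynomials, we may
thus assume that $g$ vanishes at $y=0$ to an order greater than $\mu$.
Put
$$F(\sigma,y)=\int_0^\infty g(\sigma-t,e^{-t}y)\,dt .$$
This function is smooth and solves the equation. For $|y|\ge1$ write
the integral as $\int_{-\infty}^\infty-\int_{-\infty}^0$; both
converge because $d_\mu<\mu$. The substitution $t=\log|y|+t'$ shows
that the first is a sum of slow terms with $j=0$. The second has
growth $<d_\mu$.
\end{proof}

\section{Proof of Theorem 1.1}

\textbf{Step I\quad Rotating self-similar variables.}

For $t$ close to $T$, put
$$\delta=\gamma(T-t),\qquad r=\delta^{1/\gamma},\qquad
\chi=\frac1{2\gamma\delta^2},\qquad y=e^{-i\chi}\frac xr,\qquad
\varphi=\phi-\chi .$$
Then $d\sigma/dt=\delta^{-1}$ and $d\chi/dt=\delta^{-3}$. On scalar
functions, $\partial_t=\delta^{-1}\cD-\delta^{-3}\cJ$. Near $x=0$ we
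look for
$$\psi=c_*F(\sigma,y,\varphi),\qquad
u=r\delta^{-2}e^{i\chi}V(\sigma,y),\qquad \int F\,d\varphi=1 .$$
With $f=h=0$, the system \eqref{doi} becomes
\begin{align}
\delta^2\cD F-\cJ F+\delta\cL_VF-\delta^3\mathcal N(F)&=0,\label{kin}\\
\cM(F)V-\nabla\Pi+\delta^2\mathcal T(F)-\mathcal I(V)&=0,\label{mom}
\end{align}
where
$$\begin{gathered}
\mathcal N(F)=\kappa\partial_\varphi^2F
 -c_*\partial_\varphi\big(F\,\partial_\varphi(K*F)\big),\qquad
\mathcal T(F)=\nu_*^{-1}\dv\tau[c_*F],\\
\mathcal I(V)=\nu_*^{-1}r^2\big[\delta^{-1}(\cD-1+2\gamma)V
 -\delta^{-3}\cJ V+\delta^{-2}V\cdot\nabla V\big].
\end{gathered}$$
Write
$$F=F^\circ+\delta\tilde F,\qquad V=\tilde V+\delta V^\circ,$$
with $F^\circ,V^\circ$ invariant and $\tilde F,\tilde V,\Pi$
oscillating. Let $U=(F^\circ,\tilde F,V^\circ,\tilde V,\Pi)$.

Denote the oscillating part of the left side of \eqref{kin} by
$\delta R_1$ and its average by $\delta^2R_2$. Denote the oscillating
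part of the left side of \eqref{mom} by $R_3$ and the azimuthal part
of its average by $\delta R_4$. The radial part of that average will
be absorbed into the pressure. The principal parts of
$R=(R_1,\dots,R_4)$ are
$$\begin{aligned}
\cP_1&=-\cJ\tilde F+\cL_{\tilde V}F^\circ,&\quad
\cP_2&=\cD F^\circ+\cL_{V^\circ}F^\circ+\langle\cL_{\tilde V}\tilde F\rangle,\\
\cP_3&=\cM(F^\circ)\tilde V-\nabla\Pi,&
\cP_4&=\big[\cM(F^\circ)V^\circ+\langle\cM_1(\tilde F)\tilde V\rangle\big]_\az .
\end{aligned}$$
Writing $X^\sim=X-\langle X\rangle$, the remainders are
\begin{equation}\label{rem}
\begin{aligned}
R_1-\cP_1&=\delta(\cL_{\tilde V}\tilde F)^\sim
 +\delta^2(\cD-\gamma+\cL_{V^\circ})\tilde F-\delta^2\mathcal N(F)^\sim,\\
R_2-\cP_2&=-\delta\langle\mathcal N(F)\rangle,\\
R_3-\cP_3&=\delta(\cM_1(\tilde F)\tilde V)^\sim
 +\delta^2\cM_1(\tilde F)V^\circ+\delta^2\mathcal T(F)^\sim
 -\mathcal I(V)^\sim,\\
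R_4-\cP_4&=\big[\delta\langle\mathcal T(F)\rangle
 -\nu_*^{-1}r^2\big(\delta^{-1}(\cD-1+\gamma)V^\circ
 +\delta^{-3}\langle\tilde V\cdot\nabla\tilde V\rangle\big)\big]_\az .
\end{aligned}
\end{equation}
In the last line we used that $V^\circ\cdot\nabla V^\circ$ is radial.

Define spaces for $U$ and for $R$ by
$$\mathcal X^\mu=\cA_0^\mu\times\cO_0^\mu\times\cB_1^\mu\times
 \cO_1^\mu\times\cO_0^\mu,\qquad
\mathcal Y^\mu=\cO_0^\mu\times\cB_0^\mu\times\cO_{-1}^\mu\times\cB_{-1}^\mu .$$
Each component has the symmetry type stated above, and velocities are
divergence free. For $\mu>0$, the first two components in each space
have zero integral in $\varphi$.

Take $V_0,Z_0,V_0^\circ$ from Lemma \ref{L1} for the profile of Lemma
\ref{L2}. By Lemma \ref{L4}(b) we may choose $V_0^\circ\in\cO_1^0$.
Let $\Pi_0$ be the oscillating function with
$\nabla\Pi_0=\cM(F_0)V_0$, and set
$$U_0=(F_0,\ \cL_{Z_0}F_0,\ V_0^\circ,\ V_0,\ \Pi_0)\in\mathcal X^0 .$$
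Then $\cP_1=\cP_3=\cP_4=0$ at $U_0$. By \eqref{drift} and
\eqref{wind}, also $\cP_2=(2qw+q\Omega)\partial_wF_0=0$.

\medskip
\textbf{Step II\quad The linearized principal system.}

\begin{lem}\label{L5}
For $0<\mu\le L$, the linearization
$\cP'(U_0):\mathcal X^\mu\to\mathcal Y^\mu$ is onto.
\end{lem}

\begin{proof}
Let $g\in\mathcal Y^\mu$, and again write
$(F^\circ,\tilde F,V^\circ,\tilde V,\Pi)$ for the unknown. With
$Z=\cJ^{-1}\tilde V$, the first equation gives
\begin{equation}\label{Ft}
\tilde F=\cL_ZF_0+\cL_{Z_0}F^\circ-\cJ^{-1}g_1 .
\end{equation}
By the linearization of \eqref{drift}, the second equation is then
\begin{equation}\label{second}
(\cD+\cL_{W_0})F^\circ+(q\omega)\,\partial_wF_0
=g_2+\langle\cL_{V_0}\cJ^{-1}g_1\rangle,
\end{equation}
where $i\omega y=V^\circ+\frac12\langle[\tilde V,Z_0]+[V_0,Z]\rangle$.
The third and fourth equations are
\begin{align}
\cM(F_0)\tilde V-\nabla\Pi&=g_3-\cM_1(F^\circ)V_0,\label{third}\\
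[\cM(F_0)V^\circ]_\az&=g_4-\big[\cM_1(F^\circ)V_0^\circ
 +\langle\cM_1(\tilde F)V_0+\cM_1(\cL_{Z_0}F_0)\tilde V\rangle\big]_\az .
 \label{fourth}
\end{align}
Use Lemma \ref{L4}(c) to solve \eqref{second} for $F^\circ$, with the
term $(q\omega)\partial_wF_0$ omitted. Then solve \eqref{third} by
Lemma \ref{L4}(a), define $\tilde F$ by \eqref{Ft}, and solve
\eqref{fourth} by Lemma \ref{L4}(b). The only error left is
$(q\omega)\partial_wF_0$ in \eqref{second}. Here $q\omega\in\cB_0^\mu$
is radial and vanishes at $y=0$.

To remove this error, apply Lemma \ref{L3} to each power of $\sigma$
in $-q\omega$, with $d=(1+2\gamma)\mu$. We obtain
$\dot w,\dot G,\dot N,\dot I_l$ such that
$$\cD\dot w+(q\Omega)^{\displaystyle\cdot}=-q\omega,\qquad
\dot G,\ \dot N,\ \dot I_l\in\cO_0^\mu .$$
By \eqref{shear} and the decay of the profile,
$(q\Omega)^{\displaystyle\cdot}\in\cO_0^\mu$. Hence
$\cD\dot w\in\cB_0^\mu$.

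By Lemma \ref{L4}(c), $\dot w$ differs from a radial element of
$\cA_0^\mu$ by a solution of $\cD v=0$. Such a $v$ is a smooth
function of $r|y|$, and it is also $r^\mu$ times a polynomial in
$\sigma$. It is therefore a multiple of $(r|y|)^\mu$, and it vanishes
unless $\mu$ is an even integer. Thus $\dot w\in\cA_0^\mu$.

Now add a second correction, with
$$F^\circ=\dot w\,\partial_wF_0,\qquad
\tilde V=2i\bar\partial\big(\dot Gy^2+\overline{\dot G}\,\bar y^2\big),$$
and with $\tilde F,\Pi,V^\circ$ given by \eqref{Ft}, \eqref{third},
\eqref{fourth} for $g=0$. The proof of Lemma \ref{L1} consists of
algebraic identities, so it can be linearized. It shows that $\Pi$
exists, and that the left side of \eqref{second} for this correction
is
$$\big(\cD\dot w+(q\Omega)^{\displaystyle\cdot}\big)\partial_wF_0
=-(q\omega)\,\partial_wF_0 .$$
The correction belongs to $\mathcal X^\mu$ and cancels the error.
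\end{proof}

\textbf{Step III\quad An approximate solution of high order.}

Let $\mathsf M$ be the additive semigroup generated by $\gamma$ and
$2-3\gamma$. It is discrete. Suppose that $U=U_0+\sum U_\mu$, with
$U_\mu\in\mathcal X^\mu$, $\mu\in\mathsf M$ and $0<\mu\le L$. By
\eqref{rules} and \eqref{rem}, $R(U)$ is a finite sum of elements of
the spaces $\mathcal Y^\mu$ with $\mu\in\mathsf M$ and
$0<\mu\le2L+3$.

Every term in \eqref{rem} raises the order. So adding $U_\mu$ changes
the component of order $\mu$ by $\cP'(U_0)U_\mu$ and leaves the lower
orders unchanged. We apply Lemma \ref{L5} to each $\mu\le L$ in
increasing order. After finitely many steps, $R(U)$ contains only
orders $L<\mu\le2L+3$.

We return to the original variables. Put $\ell=r+|x|$, and consider
$|x|\le1$. The notation $X\lesssim\ell^e$ will mean
$|X|\le C\ell^e(1+|\log\ell|)^C$. For $X$ of degree $s$, let $\hat X$
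be $r^sX$ as a function of $(t,x,\phi)$, with vectors multiplied by
$e^{i\chi}$. We claim that, for $j\le k+2$ and all $l,l'$,
\begin{equation}\label{est}
\begin{aligned}
\partial_t^j\nabla^l\partial_\phi^{l'}\hat X
 &\lesssim\ell^{\mu+s-l-3j\gamma}
 &&\text{if }X\in\cA_s^\mu,\\
\partial_t^j\nabla^l\partial_\phi^{l'}\hat X
 &\lesssim\ell^{\mu+s-l-(3j+2)\gamma}
 &&\text{if }X\in\delta^{-2}\cO_s^\mu+\delta^{-1}\cB_s^\mu .
\end{aligned}
\end{equation}

For a term in $\cO_s^\mu$, the inequality $d_\mu\le\mu-\alpha/2$
bounds $\nabla^l\hat X$ by
$C\sigma^C(r/\ell)^{\alpha/2}\ell^{\mu+s-l}$. Each time derivative
costs $\delta^{-3}$. For $0\le e\le3k+8$ we have $e\gamma<\alpha/2$,
and hence $\delta^{-e}\sigma^C(r/\ell)^{\alpha/2}\lesssim\ell^{-e\gamma}$.

A slow term is $\zeta(x/r)$ times a nonnegative integer power of
$\delta=\gamma(T-t)$ times a function of $(x,\phi)$. For slow terms in
$\cB$ this remains true after division by $\delta$. Moreover
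$\delta\le\ell^\gamma$, and $\ell\simeq r$ wherever $\zeta$ varies.
This proves \eqref{est}.

The velocity is $u=\delta^{-2}\hat{\tilde V}+\delta^{-1}\hat V^\circ$.
The residuals of the kinetic and momentum equations are
$$c_*\big(\delta^{-2}\hat R_1+\delta^{-1}\hat R_2\big)
\qquad\text{and}\qquad
-\nu_*\big(\delta^{-2}\hat R_3+\delta^{-1}\hat R_4\big),$$
the second up to an invariant radial field. By \eqref{est}, their
derivatives of order $l\le k+2$ in $(t,x)$, and of any order in
$\phi$, satisfy
\begin{equation}\label{res}
\nabla_{t,x}^l\partial_\phi^{l'}(\text{residual})\lesssim\ell^{L-2-l}.
\end{equation}
In addition,
\begin{equation}\label{Fest}
F-F_0\lesssim\ell^\gamma,\qquad
\nabla_{t,x}^l\partial_\phi^{l'}F\lesssim\ell^{-l},\qquad
u\lesssim\ell^{1-2\gamma}.
\end{equation}

\medskip
\textbf{Step IV\quad Localization and the external fields.}

Since $w$ is bounded, $F_0$ is bounded above and below by positive
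constants. By \eqref{Fest} there is $x_0<1/2$ such that the same holds
for $F$ wherever $\ell\le3x_0$. Choose $t_1\in(0,T)$ with
$r(t_1)\le x_0$.

Let $\xi=\xi_1(t)\xi_2(|x|/x_0)$ be a smooth cutoff with values in
$[0,1]$. Here $\xi_1=0$ for $t\le t_1$ and $\xi_1=1$ near $T$, while
$\xi_2=1$ on $[0,1]$ and $\xi_2=0$ on $[2,\infty)$. Multiply by $\xi$
the invariant part of $u$, the stream function of its oscillating
part, and the oscillating pressure. The stream function comes from
$\cO_2$, and the new velocity is again divergence free. Replace $F$ by
$\xi F+(1-\xi)/2\pi$, and put $\psi=c(x)F$.

These functions are $C^\infty$ for $t<T$ and have the required initial
values. For $|x|\ge2x_0$ the kinetic residual vanishes. The momentum
residual there is $-\dv\tau[c/2\pi]$, which is smooth, compactly
supported, and zero in the unit disc.

In the unit disc, absorb the invariant radial part of the momentum
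residual into $p$. Let $f$ be the residual that remains. For
$|x|\le x_0$ and $t$ near $T$, its derivatives of order at most $k+1$
are bounded, by \eqref{res} and $L\ge k+4$. For $|x|\ge x_0$ they are
bounded by \eqref{est}. Hence $f$ extends to a $C^k$ function up to
$t=T$.

Let $c_*\mathcal S$ be the kinetic residual. It has zero integral in
$\phi$, because $\int F\,d\phi=1$. Define $h$, with zero mean in
$\phi$, by
$$\partial_\phi h=\frac1F\Big(b(t,x)-\int_0^\phi\mathcal S\,d\phi'\Big),$$
where $b$ is chosen so that the right side has zero mean. Then
$\partial_\phi(F\partial_\phi h)=-\mathcal S$, so \eqref{doi} holds
exactly. The potential $h$ is supported in $|x|\le2x_0$. By
\eqref{res}, \eqref{Fest} and the lower bound on $F$, its derivatives
of order at most $k+1$ are bounded. So $h$ is also $C^k$ up to $t=T$.

It remains to check (i)--(iii). Property (i) follows from
\eqref{Fest}. At $y=0$ every correction is $O(r^\gamma\sigma^C)$, so
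$$\bar\partial u(t,0)=\delta^{-2}e^{2i\chi}\big(4i\bar G(0)+o(1)\big).$$
This gives (ii). For fixed $x\ne0$, $\partial_tF$ is bounded and
$w(|x|^2/r^2)\to w_\infty$. Together with $F-F_0\lesssim\ell^\gamma$,
this gives (iii) with $F_\infty=F_{w_\infty}$. This function is not
constant, because $w_\infty\ne0$. \qed

\section{Proof of Theorem 1.2}

Take $u$ and $F$ from Section 3, with $L$ to be chosen. Now
$\mathcal S=(\partial_t+\cL_u)F$, and we remove it by integrating
backward from $T$. The integral of $\|\nabla u\|_{L^\infty}$ grows
like a power of $1/(T-t)$, so a direct Gronwall estimate is not
enough. We first remove the fast oscillation from the flow. We work on
an interval $[t_2,T)$, with $t_2$ close to $T$, on which $\xi_1=1$.

\medskip
\textbf{Step I\quad Estimates for the flow.}

Write $u=\tilde u+u^\circ$ for the oscillating and invariant parts.
Let $Z=\cJ^{-1}\tilde V$ and $Y=-\delta\hat Z$, cut off in the same
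way as $\tilde u$. Before the cutoff, $\partial_tY-\tilde u$ is the
field corresponding to $-(\cD-1-\gamma)Z$. The cutoff is radial and
independent of time. Hence, for $l\le k+4$,
$$\begin{gathered}
|\nabla^lY|\le C_l\,\delta\,(r/\ell)^{\alpha/4}\ell^{1-l},\qquad
|\nabla^l\tilde u|\le C_l\,\delta^{-2}(r/\ell)^{\alpha/4}\ell^{1-l},\\
|\nabla^lu^\circ|+|\nabla^l(\partial_tY-\tilde u)|
 \le C_l\,\ell^{1-l-\gamma}.
\end{gathered}$$
The constants $C_l$ can be taken independent of $L$. This is clear for
the contribution of $U_0$. The corrections carry an extra factor
$\lesssim\ell^\gamma$, which is at most $1$ if $x_0$ is chosen small
enough in terms of $L$.

The change of variables $x=x'+Y(t,x')$ is a diffeomorphism, and it
changes $\ell$ by a bounded factor. In the new variables, trajectories
are those of
$$u'=(I+\nabla Y)^{-1}\big[\tilde u(x'+Y)-\tilde u(x')
 +u^\circ(x'+Y)+\tilde u(x')-\partial_tY\big].$$
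Since $\delta^{-1}(r/\ell)^{\alpha/2}\le C\ell^{-\gamma}$, we obtain
$|\nabla^lu'|\le C_l'\ell^{1-l-\gamma}$ for $l\le k+3$, with $C_l'$
independent of $L$.

Along a trajectory of $u'$ we therefore have
$|\frac d{dt}\ell^\gamma|\le C\gamma$. Also
$\ell^\gamma\ge\gamma(T-t)$. For $t\le s\le t'<T$ this gives
$$\ell(s)^{-\gamma}\le\min\Big\{\frac1{\gamma(T-s)},\
 (1+C)\,\ell(t')^{-\gamma}\Big\}.$$
Consequently, with constants $C_L$ that may depend on $L$,
$$\ell(t')\le C_L\,\ell(s),\qquad
\int_t^{t'}\ell(s)^{-\gamma}\,ds\le\log\frac1{\ell(t')}+C_L .$$
Apply Gronwall's inequality to the successive derivatives of the flow,
and undo the change of variables. The flow $X=X_{t',t}(x)$ of $u$ then
satisfies, on the support of $u$,
\begin{equation}\label{flow}
\ell(t',X)\le C_L\,\ell(t,x),\qquad
|\nabla^lX|\le C_L\,\ell(t',X)^{-C_*}\quad(1\le l\le k+3).
\end{equation}
The exponent $C_*$ does not depend on $L$. Since $\det\nabla X=1$, the
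matrix $(\nabla X)^{-1}$ obeys the same bound as $\nabla X$.

\medskip
\textbf{Step II\quad The exact distribution.}

Define
$$e(t,x,\phi)=\int_t^T
\frac{\mathcal S\big(t',X,\arg((\nabla X)m)\big)}{|(\nabla X)m|^{2}}\,dt' .$$
The integrand is the pull-back of the density $\mathcal S(t')$ by the
lifted flow. Hence $(\partial_t+\cL_u)e=-\mathcal S$ and
$\int e\,d\phi=0$.

By \eqref{res} and \eqref{flow}, once $L$ is large, the derivatives of
$e$ in $(x,\phi)$ of order at most $k+2$ are $O(\ell^{L-C})$, with $C$
independent of $L$. The equation for $e$ and \eqref{est} give the same
bound, with a larger $C$, for all derivatives in $(t,x,\phi)$ of order
at most $k+2$. Also $|e|\le C_L(T-t)$, so $F+e$ is bounded above and
below by positive constants near $t=T$.

Put $\psi=c(x)(F+e)$, and extend it back to $t=0$ by solving the
transport equation with the smooth velocity $u$. Then the kinetic
equation holds with $h=0$.

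Replacing $F$ by $F+e$ changes the force by the divergence of a
stress. Each term of that stress contains a factor $e$. The other
factors are $\nabla u$, $F$ or $e$. The derivatives of $\nabla u$ and
$F$ that occur are bounded by powers of $1/\ell$ that do not depend on
$L$. For $L$ large, the new force therefore has bounded derivatives of
order $k+1$, and it extends to a $C^k$ function up to $t=T$. Since $u$
is unchanged and $e\to0$ as $t\to T$, properties (i)--(iii) still
hold. \qed

\end{document}
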